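\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Point counts of the trigonal locus}
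\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count trigonal curves over finite fields $\FF_q$ of characteristic at least $5$, using a sieve over singular points whose terms satisfy a functional equation.
The number of trigonal curves of genus $g$ is an explicit polynomial in $q$ for $g \le 7$.
It is not a polynomial for $g = 8, 9, 10$: the exact count in genus $8$ involves the cusp form of weight $6$ and level $3$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective curve of genus $g \ge 5$ is \emph{trigonal} if it has a map of degree $3$ to $\PP^1$.
Such a map is unique up to automorphisms of $\PP^1$, and these curves form the \emph{trigonal locus} $\cT_g \subset \cM_g$, of dimension $2g+1$.
Its point count over a finite field is
\[\#\cT_g(\FF_q) = \sum_C \frac{1}{|\Aut C|},\]
where $C$ runs over the isomorphism classes of trigonal curves of genus $g$ over $\FF_q$.

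Wennink \cite{Wen} proved that $\#\cT_5(\FF_q) = q^{11}+q^{10}-q^8+1$, and Zheng computed the rational cohomology of $\cT_5$ \cite{Zhe22} and the stable cohomology of $\cT_g$ \cite{Zhe24}.
To our knowledge, no exact formula was known for any $g \ge 6$, nor was it known whether the count is always a polynomial in $q$.
For $\cM_g$ the latter question was answered by Canning--Larson--Payne--Willwacher \cite{CLPW}: the count is a polynomial exactly when $g \le 8$.

We show that the answer for the trigonal locus is negative, and we find the first genus where polynomiality fails.
Throughout, $q$ is prime to $6$.
Let $\chi = \chi(q) = \pm 1$ according as $q \equiv \pm 1 \pmod 3$.
Let $\tau_3(q)$ be the trace of $\Frob_q$ on the two-dimensional Galois representation attached to the newform of weight $6$ and level $3$,
\[y\prod_{n \ge 1}(1-y^n)^6(1-y^{3n})^6 = y - 6y^2 + 9y^3 + 4y^4 + 6y^5 - \cdots.\]
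For prime $q$ this is the coefficient of $y^q$.

\begin{theorem}[The number of trigonal curves]\label{main}
For $q$ prime to $6$,
\begin{align*}
\#\cT_6(\FF_q) &= q^{13}+q^{12}+q^{11}-q^{10}+q^2-2,\\
\#\cT_7(\FF_q) &= q^{15}+q^{14}+q^{13}-q^{12}-q^{11}+q^3-q^2+1,\\
\#\cT_8(\FF_q) &= q^{17}+q^{16}+q^{15}-q^{14}-q^{13}-q^4-q^2-2q-4-\chi(q)-\tau_3(q).
\end{align*}
For $g = 8$, $9$ and $10$, no polynomial agrees with $\#\cT_g(\FF_q)$ at all but finitely many primes $q$.
\end{theorem}

Theorem~\ref{main} comes from a formula valid in every genus.
A \emph{cubic algebra} is a sheaf $R$ of commutative $\cO_{\PP^1}$-algebras that is locally free of rank $3$ and generically \'etale.
It defines a triple cover of $\PP^1$, possibly singular or disconnected.
Its \emph{degree} $n(R)$ is half the degree of its discriminant.
Locally $R$ is given by a binary cubic form.
For a closed point $p$ of $\PP^1$, let $\lambda_p(R)+1$ be the number of projective zeros of this form over the residue field of $p$.
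Define $\gamma(n,k)$ by
\begin{equation}\label{gamma}
(q^3-q)\sum_{k \ge 0}\gamma(n,k)\,w^k = \sum_{n(R) = n}\frac{1}{|\Aut R|}\prod_p\bigl(1-\lambda_p(R)\,w^{\deg p}\bigr),
\end{equation}
so that $\gamma(n,k) = 0$ for $n<0$. Put
\[B_N = \sum_{k \ge 4}\gamma(N-k,k), \qquad
Q_g = q^{2g+1}+q^{2g}+q^{2g-1} - q^{2g-\lceil g/3\rceil}\cdot\begin{cases}1 & \text{if } 3 \mid g,\\ q+1 & \text{otherwise.}\end{cases}\]

\begin{theorem}[A formula in every genus]\label{all-genus}
For $g \ge 5$,
\[\#\cT_g(\FF_q) = Q_g + B_{g+2}-(q+1)B_{g+1}+qB_g.\]
Moreover, for $k \ge 3$ and all $n$,
\begin{equation}\label{FE}
\gamma(n,k) = q^{2n+4-k}\,\gamma(k-4-n,k).
\end{equation}
In particular, $\#\cT_g(\FF_q)$ is determined by the cubic algebras of degree at most $(g-2)/3$.
\end{theorem}

Our main tool is inclusion--exclusion over singular points, the counting version of Vassiliev's simplicial resolution of a discriminant \cite{Vas}, in the form found by Bhargava--Shankar--Tsimerman \cite{BST}.
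Section~\ref{sieve-section} proves Theorem~\ref{all-genus} and reduces Theorem~\ref{main} to a computation with algebras of degree at most $2$, which occupies Section~\ref{case-section}.
We do not decide polynomiality for $g \ge 11$.

\subsection{Applications: cohomology and large finite fields}

\subsubsection*{Cohomology of the trigonal locus}
Fix a prime $\ell \ne 3$.
Write $\mathsf L = \QQ_\ell(-1)$, and let $\mathsf S$ be the $\ell$-adic representation with traces $\tau_3$.

\begin{corollary}
In the Grothendieck group of $\ell$-adic representations of $\operatorname{Gal}(\overline\QQ/\QQ)$,
\[\sum_i(-1)^iH^i_c(\cT_{8,\overline\QQ};\QQ_\ell) = \mathsf L^{17}+\mathsf L^{16}+\mathsf L^{15}-\mathsf L^{14}-\mathsf L^{13}-\mathsf L^4-\mathsf L^2-2\mathsf L-4-\chi-\mathsf S.\]
Thus the cohomology of $\cT_8$ has a part of odd weight and is ramified at $3$.
The coarse spaces of $\cT_6$, $\cT_7$ and $\cT_8$ have Euler characteristics $1$, $2$ and $-10$.
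\end{corollary}

\begin{proof}
By Theorem~\ref{main}, generic base change and the trace formula, the two sides have equal Frobenius traces at almost all primes.
They are therefore equal, by the theorems of Chebotarev and Brauer--Nesbitt.
The same argument applies in genus $6$ and $7$, and the Euler characteristics are the virtual dimensions.
\end{proof}

\subsubsection*{Large finite fields}
For fixed $q$ and $g \to \infty$, counting trigonal curves is the Davenport--Heilbronn problem over $\FF_q(t)$.
The main term is due to Datskovsky--Wright \cite{DW88}.
The secondary term was identified by Zhao \cite{Zhao} and established by Kural \cite{Kur} and Ahlquist \cite{Ahl25}, who then reduced the error to the square root of the main term, up to an $\varepsilon$ in the exponent \cite{Ahl26}.
These two terms make up $Q_g$.
Theorem~\ref{all-genus} gives the counterpart for fixed $g$.

\begin{corollary}
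For fixed $g \ge 5$ and $q \to \infty$, we have $\#\cT_g(\FF_q) = Q_g + O_g(q^{g-2})$.
\end{corollary}

\begin{proof}
Lemma~\ref{bound} gives $\gamma(n,k) = O(q^{2n+k/2-2})$.
For $k \ge 3$, \eqref{FE} turns this into $\gamma(n,k) = O(q^{3k/2-6})$.
The mean of the two exponents is $n+k-4$, so $B_N = O(q^{N-4})$.
\end{proof}

\section{The sieve for smooth triple covers}\label{sieve-section}

\subsection{Notation and setup}
Let $F$ be the function field of $\PP^1$ over $\FF_q$.
For a closed point $p$, let $F_p \supset \cO_p$ be the completion and its ring of integers, and put $|p| = q^{\deg p}$.
The letter $m$ always denotes a reduced effective divisor, and $\mu$ is the M\"obius function.
The zeta function of $\PP^1$ gives
\begin{equation}\label{mobius}
\sum_m \mu(m)\,w^{\deg m} = (1-w)(1-qw).
\end{equation}
The symbol $\int$ denotes a sum over isomorphism classes, each weighted by $1/|\Aut|$.

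For a vector bundle $E$ of rank $2$, put $W_E = \Sym^3E \otimes (\det E)^{-1}$.
Cubic algebras of degree $n$ are equivalent, as a groupoid, to pairs $(E,f)$ with $\deg E = n$ and $f \in H^0(W_E)$ of non-zero discriminant (see \cite[Section 2]{Woo}).
For any $f$, let $\lambda_p(f)+1$ be its number of zeros modulo $p$; thus $\lambda_p(f) = |p|$ if $f \equiv 0$.
Let $\psi_p(f) = 1$ if $f \bmod p$ is a multiple, possibly zero, of the cube of a linear form, and $\psi_p(f) = 0$ otherwise.
Put $\lambda_m = \prod_{p \mid m}\lambda_p$, $\psi_m = \prod_{p \mid m}\psi_p$ and
\[S_m(n) = \int_{n(R) = n}\lambda_m(R), \qquad S_m^*(n) = \int_{n(R) = n}\psi_m(R).\]
By \eqref{gamma},
\[c(n,k) := (q^3-q)\,\gamma(n,k) = \sum_{\deg m = k}\mu(m)S_m(n).\]

Every cubic algebra is an order in an \'etale cubic $F$-algebra $K$.
Let $n(K)$ be the degree of the maximal order, which is the unique order defining a smooth curve.
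An order of index $q^i$ has degree $n(K)+i$, and $\int_R = \int_K\sum_{R \subset K}$.
The algebra $K_p = K \otimes F_p$ has one of five types.
In the following table, $v_p$ is the valuation of its discriminant, $\lambda_p$ refers to the maximal order, and $e$, $e'$ are polynomials in a variable $t$.
\[
\begin{array}{cccccc}
\toprule
\text{type} & (111) & (12) & (3) & (1^21) & (1^3)\\
\midrule
v_p & 0 & 0 & 0 & 1 & 2\\
\lambda_p & 2 & 0 & -1 & 1 & 0\\
e & (1+t)^2 & 1+t^2 & 1-t+t^2 & 1+t & 1\\
e' & 1+2t & 1 & 1-t & 1 & 0\\
\bottomrule
\end{array}
\]
Let $\xi_p$, $\xi_p^\lambda$ and $\xi_p^\psi$ be the sums of $t^i$, $\lambda_p(R)t^i$ and $\psi_p(R)t^i$ over all $\cO_p$-orders $R \subset K_p$, where $|p|^i$ is the index of $R$.
In global formulas we substitute $t = x^{\deg p}$ and write $w_p = w^{\deg p}$.

\begin{lemma}\label{local}
We have
\[\xi_p = \frac{e}{(1-t)(1-|p|t^3)}, \qquad t\,\xi_p^\lambda = \xi_p-\frac{1}{1-t}, \qquad \xi_p^\psi = \xi_p-\frac{e'}{1-t}.\]
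\end{lemma}

\begin{proof}
The first formula is due to Datskovsky--Wright \cite[Section 6]{DW86}.

The second is the counting argument of \cite[Section 9]{BST}.
We use three facts from \cite{BST}; see \cite[Section 3]{Ahl25} for function fields.
The subrings of index $|p|$ in $R$ correspond to the zeros of $f \bmod p$.
The overrings of index $|p|$ correspond to the multiple zeros at which $f$ vanishes modulo $p^2$.
A non-maximal ring with $f \not\equiv 0$ has such an overring, necessarily unique.

The orders with $f \equiv 0$ are those of the form $\cO_p+pR'$, which has index $|p|^2$ in $R'$.
By the second fact such an order has $1+\lambda_p(R')$ overrings of index $|p|$.
Counting inclusions of index $|p|$ in two ways gives
\[t(\xi_p+\xi_p^\lambda) = (\xi_p-1-t^2\xi_p)+t^2(\xi_p+\xi_p^\lambda),\]
which rearranges to the second formula.

Finally, $\psi_p(R) = 1$ exactly when $R/pR$ is local with the same residue field as $\cO_p$.
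By Hensel's lemma, any other order is either the maximal order of type $(3)$ or a product of $\cO_p$ and a quadratic order.
A quadratic algebra has one order of each index.
So in the five types these orders contribute $1+3t/(1-t)$, $1/(1-t)$, $1$, $1/(1-t)$ and $0$.
\end{proof}

Let $M_N = \int_{n(K) = N}1$ be the number of smooth triple covers of degree $N$, connected or not.

\begin{corollary}\label{sieve}
$\displaystyle\sum_N M_Nx^N = (1-x)(1-qx)\sum_{n,k}c(n,k)\,x^{n+k}$.
\end{corollary}

\begin{proof}
Orders are determined locally, so
\begin{equation}\label{euler}
\sum_{n,k}c(n,k)\,x^nw^k = \int_K x^{n(K)}\prod_p(\xi_p-w_p\,\xi_p^\lambda).
\end{equation}
At $w = x$ the factor at $p$ is $(1-t)^{-1}$ by Lemma~\ref{local}.
\end{proof}

\subsection{The functional equation}
For $j \in \ZZ$, put $\vartheta(j) = (q+1)q^\beta+q^{j+1-2\beta}$ with $\beta = \lceil j/3\rceil$. Thus
\[\vartheta(0) = 2q+1,\qquad \vartheta(1) = q^2+q+1,\qquad \vartheta(2) = q^2+2q,\qquad \vartheta(j+3) = q\,\vartheta(j).\]

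\begin{proposition}\label{functional}
Let $\deg m = k$ and $n \in \ZZ$. Then $S_m(n) = P_k(n)+q^{2n+4-k}S_m(k-4-n)$, where
\[P_k(n) = \frac{(q^{2n+4-k}-1)(q^k+1)-q^{2n+4-k}\,\vartheta(2k-4-n)+\vartheta(n+k)}{(q-1)^2(q^2-1)}.\]
\end{proposition}

What matters is that $P_k(n)$ depends on $m$ only through its degree, so that it drops out of the sieve for $k \ge 3$.
The proof has three steps.
The first two make the functional equation of Shintani's zeta function \cite{Shi,DW86} explicit on $\PP^1$; the Fourier transform that they use appears in \cite{TT}.
Fix $m$ of degree $k$ and put $n^* = 2k-4-n$.

\begin{lemma}\label{poisson}
Let $E$ have rank $2$ and degree $n$, and let $E^* = E^\vee(k-2)$, which has degree $n^*$. Then
\[\sum_{f \in H^0(W_E)}\lambda_m(f) = q^{2n+4-k}\sum_{f^* \in H^0(W_{E^*})}\psi_m(f^*).\]
\end{lemma}

\begin{proof}
Write $W = W_E$, so that $h^0(W)-h^1(W) = 2n+4$.
Since $6$ is invertible, $W^\vee \otimes \omega(m) \cong W_{E^*}$.
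The residue pairing makes $W_{E^*}|_m$ dual to $W|_m$.
By Serre duality, the image of $H^0(W_{E^*})$ in $W_{E^*}|_m$ is the annihilator of the image of $H^0(W)$, and the kernel has $q^{h^1(W)}$ elements.
Fourier inversion therefore gives
\[\sum_f\lambda_m(f) = q^{2n+4}\sum_{f^*}\widehat\lambda_m(f^*),\]
where the transform is normalized as an average.

Now $\lambda_p+1$ is the sum, over the $|p|+1$ points $\alpha$ of the projective line, of the indicator functions of the hyperplanes $f(\alpha) = 0$.
The transform of such an indicator is $|p|^{-1}$ times the indicator of the line spanned by evaluation at $\alpha$.
These lines are the lines of cubes.
Hence $\widehat\lambda_p = |p|^{-1}\psi_p$, including at $0$, where $(|p|+1)/|p|-1 = |p|^{-1}$.
\end{proof}

\begin{lemma}\label{degenerate}
$S_m(n) = P_k(n)+q^{2n+4-k}S^*_m(n^*)$.
\end{lemma}

\begin{proof}
Write $E = \cO(e_1)\oplus\cO(e_2)$ with $e_1 \le e_2$.
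We sum Lemma~\ref{poisson} with weights $1/|\Aut E|$ over the bundles with $e_2-e_1 \le Y$, for a large integer $Y \equiv n \pmod 2$.
The map $E \mapsto E^*$ preserves this condition and the weights.
The coefficients of $f$ have degrees $2e_1-e_2$, $e_1$, $e_2$ and $2e_2-e_1$, so a form with non-zero discriminant requires $e_1 \ge 0$.
For large $Y$ all such forms are included on both sides, and
\begin{equation}\label{truncated}
S_m(n)+D = q^{2n+4-k}\bigl(S_m^*(n^*)+D^*\bigr),
\end{equation}
where $D$ and $D^*$ are the contributions of the forms with discriminant $0$.

The form $f = 0$ contributes $q^k\nu_Y$ to $D$ and $\nu_Y$ to $D^*$, where $\nu_Y = \sum_E 1/|\Aut E|$.
We have $|\Aut E| = (q-1)^2q^{e_2-e_1+1}$ if $e_1<e_2$, and $|\Aut E| = (q-1)^2q(q+1)$ otherwise.
So $\nu_Y$ is $(q-1)^{-2}(q^2-1)^{-1}$ plus a constant multiple of $q^{-Y}$.

A form $f \ne 0$ with discriminant $0$ has a unique repeated linear factor, which defines a line subbundle $\cO(\beta) \subset E$.
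The forms divisible by the square of this factor are the sections of $E(2\beta-n)$, which sits in an exact sequence
\[0 \to \cO(3\beta-n) \to E(2\beta-n) \to \cO(\beta) \to 0.\]
A non-zero section requires $\beta \ge \min(0,n/3)$, and either $\beta = e_2$ or $\beta \le e_1$.
So for large $Y$ the condition $e_2-e_1 \le Y$ is equivalent to $\beta \le (n+Y)/2$.
We fix identifications of the subbundle and the quotient with $\cO(\beta)$ and $\cO(n-\beta)$, at the cost of a factor $(q-1)^{-2}$.
Let $\bar f \in H^0(\cO(\beta))$ be the image of $f$.

Suppose that $\bar f = 0$.
The extensions $E$ have total weight $q^{n-2\beta-1}$ by Riemann--Roch, and $f$ is a non-zero section of $\cO(3\beta-n)$.
It is a multiple of a cube at every point.
So $\psi_m(f) = 1$, while $\lambda_m(f)$ is $q^k$ if $m$ divides $f$ and $0$ otherwise.

Suppose that $\bar f \ne 0$, with divisor $Z$.
The pairs $(E,f)$ with this $\bar f$ are the extensions of $\cO(n-\beta)$ by $\cO(\beta)$ equipped with a splitting over $\cO(n-\beta)(-Z)$.
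They have no automorphisms and are classified by $\Ext^1(\cO(n-\beta)|_Z,\cO(\beta))$.
So there are $q^\beta$ of them, one for each value of $f|_Z \in H^0(\cO(3\beta-n)|_Z)$.
At $p \nmid Z$ the form has a double and a simple root, so $\lambda_p = 1$ and $\psi_p = 0$.
At $p \mid Z$ we have $\psi_p = 1$, while $\lambda_p$ equals $|p|$ with probability $1/|p|$ and $0$ otherwise, independently for different $p$.
Hence $\lambda_m$ has average $1$, and $\psi_m = 1$ exactly when $m$ divides $\bar f$.

Writing $(y)_+ = \max(y,0)$, we have shown that
\begin{align*}
D &= q^k\nu_Y+\frac{1}{(q-1)^2}\sum_{\beta \le (n+Y)/2}\Bigl[q^\beta(q^{\beta+1}-1)_+ + q^{n+k-2\beta-1}(q^{3\beta-n-k+1}-1)_+\Bigr],\\
D^* &= \nu_Y+\frac{1}{(q-1)^2}\sum_{\beta \le (n^*+Y)/2}\Bigl[q^\beta(q^{\beta-k+1}-1)_+ + q^{n^*-2\beta-1}(q^{3\beta-n^*+1}-1)_+\Bigr].
\end{align*}
Each is a constant plus a linear combination of $q^Y$, $q^{Y/2}$ and $q^{-Y}$.
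Since \eqref{truncated} holds for all large $Y \equiv n \pmod 2$, we may replace $D$ and $D^*$ by these constants.
A geometric series $\sum_{\beta \ge \beta_0}y^\beta$ contributes $y^{\beta_0}/(1-y)$, so the constants are
\[\frac{q^k+1-\vartheta(n+k)}{(q-1)^2(q^2-1)} \qquad\text{and}\qquad \frac{q^k+1-\vartheta(n^*)}{(q-1)^2(q^2-1)}.\qedhere\]
\end{proof}

The third step is a reflection identity of Ohno--Nakagawa type \cite{Nak}.
We prove it by the method that O'Dorney \cite{OD} developed for number fields.

\begin{lemma}\label{reflection}
$S_m^*(n+k) = S_m(n)$ for all $n$.
\end{lemma}

\begin{proof}
Consider the following functions of the type of $K_p$:
\[u = t^{v_p/2}, \qquad u' = t^{v_p/2}e', \qquad \tilde e = t^{v_p/2}e.\]
We must show that $\sum_n S_m^*(n)x^n = x^k\sum_n S_m(n)x^n$.
Write both sides as Euler products under $\int_K$, and expand the factors at $p \mid m$ using Lemma~\ref{local}.
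It then suffices to show, for each divisor $m'$ of $m$, that
\begin{equation}\label{reflect}
\int_K\ \prod_{p \mid m'}u\prod_{p \nmid m'}\tilde e = \int_K\ \prod_{p \mid m'}u'\prod_{p \nmid m'}\tilde e.
\end{equation}

For $\Delta \in F^\times/F^{\times2}$, let $G_\Delta$ be the Galois module $\ZZ/3$ twisted by the quadratic character of $\Delta$.
Its Cartier dual is $G_{-3\Delta}$.
Homomorphisms from the Galois group to $S_3$ whose sign is the character of $\Delta$ are cocycles with values in $G_\Delta$. Therefore
\[\int_K = \frac12\sum_\Delta\frac{1}{|H^0(F,G_\Delta)|}\sum_{H^1(F,G_\Delta)}.\]
We compare the term $\Delta$ on the left of \eqref{reflect} with the term $-3\Delta$ on the right.

If $\Delta$ is ramified at $p$, so is $-3\Delta$.
The local cohomology groups then vanish and the type is $(1^21)$, for which $u = u'$.
For the other $p$, let $h_p = |H^0(F_p,G_\Delta)|$.
Let $\mathbf 1_{\rm all}$, $\mathbf 1_{\rm ur}$ and $\mathbf 1_0$ be the indicator functions of $H^1(F_p,G_\Delta)$, of its unramified subgroup and of $0$.
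The table of types gives
\[u = t\,\mathbf 1_{\rm all}+(1-t)\mathbf 1_{\rm ur},\qquad
u' = t\,h_p\mathbf 1_0+(1-t)\mathbf 1_{\rm ur},\qquad
\tilde e = t(\mathbf 1_{\rm all}+h_p\mathbf 1_0)+(1-t)^2\mathbf 1_{\rm ur}.\]
So each coefficient of the term $\Delta$ is a finite combination of orders of Selmer groups.

For local conditions $L = (L_p)$, the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} states that
\[\frac{|\Sel_L(G_\Delta)|}{|H^0(F,G_\Delta)|} = \frac{|\Sel_{L^\perp}(G_{-3\Delta})|}{|H^0(F,G_{-3\Delta})|}\prod_p\frac{|L_p|}{h_p}.\]
The unramified subgroup has order $h_p$, and its annihilator is the unramified subgroup of the dual.
The whole group has order $h_ph_p^\vee$, where $h_p^\vee = |H^0(F_p,G_{-3\Delta})|$.
So passing from $\Delta$ to $-3\Delta$ makes the replacements
\[\mathbf 1_{\rm ur}\mapsto\mathbf 1_{\rm ur},\qquad \mathbf 1_{\rm all}\mapsto h_p^\vee\mathbf 1_0,\qquad h_p\mathbf 1_0\mapsto\mathbf 1_{\rm all}.\]
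These take $u$ to $u'$ and $\tilde e$ to $\tilde e$, which proves \eqref{reflect}.
\end{proof}

Proposition~\ref{functional} follows from Lemmas~\ref{degenerate} and~\ref{reflection}, since $n^*-k = k-4-n$.

\subsection{Proofs of Theorems \ref{main} and \ref{all-genus}}

\begin{proof}[Proof of Theorem~\ref{all-genus}]
Multiply Proposition~\ref{functional} by $\mu(m)$ and sum over the $m$ of degree $k$.
For $k \ge 3$ the term $P_k(n)$ disappears by \eqref{mobius}, which gives \eqref{FE}.
In particular, for $k \ge 3$ we have $\gamma(n,k) = 0$ unless $0 \le n \le k-4$.
If $n+k \le g+2$, the smaller of $n$ and $k-4-n$ is at most $(g-2)/3$.

For $k \le 2$ and $n \ge 0$, the proposition gives $S_m(n) = P_k(n)$.
So for $N \ge 2$,
\[\sum_{n+k = N}c(n,k) = A_N+(q^3-q)B_N, \qquad A_N := P_0(N)-(q+1)P_1(N-1)+qP_2(N-2).\]
Substituting the formula for $P_k$ and using $\vartheta(3k-4-N) = q^k\vartheta(-4-N)$ gives
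\[(q-1)A_N = q^{2N-1}(2q^2+q+1)-1-q^{2N+1}\vartheta(-4-N).\]
Checking $j = 0,1,2$ shows that, for all $j$,
\[q^3\vartheta(j)-(q^2+q)\vartheta(j+1)+\vartheta(j+2) = (q-1)(q^3-q)\,q^{\lfloor j/3\rfloor}\cdot\begin{cases}1 & \text{if } 3\mid j,\\ q+1 & \text{otherwise.}\end{cases}\]
With $N = g+2$ and $j = -4-N$, these two identities yield
\[A_N-(q+1)A_{N-1}+qA_{N-2} = (q^3-q)\,Q_g+q^{2N}-q^{2N-2}.\]

A smooth triple cover of degree $N>0$ is either geometrically connected of genus $N-2$, or the disjoint union of $\PP^1$ and a double cover.
The weighted number of double covers is the number of reduced divisors of degree $2N$, which is $q^{2N}-q^{2N-2}$.
For $g \ge 5$, the trigonal pencil is unique and hence defined over $\FF_q$, and its target is $\PP^1$ because every conic over $\FF_q$ has a point.
So the connected covers contribute $|\PGL_2(\FF_q)|\cdot\#\cT_g(\FF_q)$ to $M_N$.
The formula now follows from Corollary~\ref{sieve}.
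\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the values of $\gamma(n,k)$ for $n \le 2$ from Proposition~\ref{values} below.
The only other term in $B_N$ for $N \le 10$ is $\gamma(3,7)$, which is $q^3\gamma(0,7) = 0$ by \eqref{FE}. Hence
\begin{gather*}
B_5 = 0,\qquad B_6 = -1,\qquad B_7 = -q,\qquad B_8 = -2,\qquad B_9 = q^3-2q-1,\\
B_{10} = q^3-3q^2-3q-5-\chi-\tau_3(q).
\end{gather*}
Theorem~\ref{all-genus} gives the three formulas.

For $g = 9$ and $g = 10$, the additional terms with $n \ge 3$ are
\[\gamma(3,8) = q^2\gamma(1,8),\qquad \gamma(3,9) = q\,\gamma(2,9),\qquad \gamma(4,8) = q^4\gamma(0,8).\]
Call a function of $q$ \emph{elementary} if it is a rational function of $q$ and $\chi(q)$.
By Proposition~\ref{shape}, $\#\cT_9(\FF_q)-(q+1)\tau_3(q)$ is elementary.
Likewise $\#\cT_{10}(\FF_q)+\tau(q)$ involves only elementary functions and cusp forms of weight at most $7$, where $\tau(q)$ is the Frobenius trace for the cusp form of weight $12$ and level $1$.

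The Galois representations attached to newforms are irreducible \cite{Rib}.
Their Tate twists are pairwise distinct, and forms of different weights are not twists of each other.
By Chebotarev's theorem, the Frobenius traces of distinct irreducible representations are linearly independent on any cofinite set of primes.
After clearing denominators, this rules out a polynomial count for $g = 8,9,10$.
\end{proof}

\begin{remark}
For $g = 5$ we get $Q_5+B_7-(q+1)B_6+qB_5 = q^{11}+q^{10}-q^8+1$, which recovers Wennink's theorem for $q$ prime to $6$.
\end{remark}

\section{Cubic algebras of degree at most two}\label{case-section}

\subsection{Notation and strategy}
Put $\Pi_K = \prod_p(1-\lambda_pw_p)$, where from now on $\lambda_p$ refers to the maximal order of $K$.
Let $\Phi_{p,i}$ be the coefficient of $t^i$ in $\xi_p-w_p\xi_p^\lambda$.
By \eqref{euler},
\begin{equation}\label{expansion}
\sum_kc(n,k)\,w^k = \int_K\Pi_K\sum_{I}\ \prod_{p \mid I}\frac{\Phi_{p,i_p}}{1-\lambda_pw_p},
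\end{equation}
where $I = \sum i_p\,p$ runs over the effective divisors of degree $n-n(K)$.
Lemma~\ref{local} gives $\Phi_{p,1} = 2-w_p$ in type $(1^21)$, and at unramified points
\[\Phi_{p,1} = (1+\lambda_p)(1-w_p),\qquad \Phi_{p,2} = \Phi_{p,1}+1-|p|w_p.\]
We will write $\Pi_K$ as a product of $L$-functions and then sum over each family of algebras with $n(K) \le 2$.

For a series $X = \sum_{j \ge 1}X_jw^j$ of virtual representations of Frobenius, put
\[\Exp(X) = \prod_j\det(1-w^j\Frob \mid X_j)^{-1}.\]
Inside $\Exp$, the symbols $q$, $\chi$ and $s \in \{\pm1\}$ stand for lines on which Frobenius acts by these numbers.
For example $\Exp(sw) = (1-sw)^{-1}$, whereas $\Exp(-w) = 1-w$.

Let $1$, $\varepsilon$ and $V$ be the irreducible representations of $S_3$, and let $\fL = \sum\fL_jw^j$ be the free Lie algebra on $V$.
The Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{PBW}
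\prod_j\det(1-w^j\sigma \mid \fL_j) = 1-\operatorname{tr}(\sigma\mid V)\,w \qquad (\sigma \in S_3).
\end{equation}
Write $\fL = a\cdot1+b\cdot\varepsilon+v\cdot V$.
The character of $\fL_j$ is $\frac1j\sum_{i \mid j}\mu(i)\operatorname{tr}(\sigma^i \mid V)^{j/i}$, so the coefficients of $w^j$ in these series are as follows.
\[
\begin{array}{ccccccccccc}
\toprule
j & 1&2&3&4&5&6&7&8&9&10\\
\midrule
a & 0&0&0&0&1&1&3&4&9&15\\
b & 0&1&0&1&1&2&3&6&9&18\\
v & 1&0&1&1&2&3&6&10&19&33\\
\bottomrule
\end{array}
\]
We also put
\[d = a+v-w = w^3+w^4+3w^5+4w^6+9w^7+14w^8+28w^9+\cdots.\]

Given $K$, each representation $\rho$ of $S_3$ defines a local system away from the branch points.
Let $R(\rho)$ be the alternating sum of the cohomology groups of its direct image on $\PP^1_{\overline\FF_q}$.
Let $P$ be the permutation representation on the geometric points of type $(1^21)$.
Let $T(\rho)$, for $\rho = 1$ or $\varepsilon$, be the sum of the stalks of $\rho$ at the geometric points of type $(1^3)$.

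\begin{lemma}\label{Pi}
$\Pi_K = \Exp\bigl(-(1+q)a-b\,R(\varepsilon)-v\,R(V)+d\,P+a\,T(1)+b\,T(\varepsilon)\bigr)$.
\end{lemma}

\begin{proof}
By the trace formula, the first three terms give $\prod_p\prod_j\det(1-w_p^j\Frob_p \mid \fL_j^{I_p})$, where $I_p$ is the inertia group.
At an unramified point the factor is $1-\lambda_pw_p$, by \eqref{PBW}.
In type $(1^21)$ the invariants are $a+v = w+d$, with trivial Frobenius action, and we want the factor $1-w_p$.
In type $(1^3)$ they are $a+b\varepsilon$, and we want the factor $1$.
The last three terms make these corrections.
\end{proof}

\begin{lemma}\label{bound}
For fixed $n$ and $k$, we have $\gamma(n,k) = O(q^{2n+k/2-2})$.
\end{lemma}

\begin{proof}
For $n(K) \le n$, the representations in Lemma~\ref{Pi} have bounded dimension.
In $\Exp(-wR(V))$, the group $H^2$ has dimension at most $2$ and contributes to the numerator.
All other eigenvalues in this factor have absolute value at most $q^{1/2}$.
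The terms with $w^j$, $j \ge 2$, have eigenvalues of absolute value at most $q \le q^{j/2}$.
So the coefficient of $w^k$ in $\Pi_K$ is $O(q^{k/2+1})$.

By Lemma~\ref{local}, the coefficients of $\Phi_{p,i}$ are $O(|p|^i)$.
There are $O(q^{\deg I})$ divisors $I$ of each degree.
There are $O(q^{2n'})$ algebras with $n(K) = n'$, since each discriminant divisor belongs to boundedly many tame triple covers.
Now \eqref{expansion} gives $c(n,k) = O(q^{2n+k/2+1})$.
\end{proof}

Two of the families below are parametrized by modular curves.
Let $A$ be the universal elliptic curve over $Y_1(N)$, with $Y_1(1) = \cM_{1,1}$, and let $H = H^1(A)$.
We write $\int_{Y_1(N)}$ for the weighted sum of Frobenius traces over the $\FF_q$-points.
For $j \ge 1$, the integral of $\Sym^jH$ is zero if $N \le 2$ and $j$ is odd.
Otherwise, by the Eichler--Shimura--Deligne theorem \cite{Del,Sch}, it equals $-\sum_{\rm cusps}(\pm1)^j$ minus the Frobenius trace attached to the cusp forms of weight $j+2$.
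The sign at a cusp records whether the N\'eron polygon is split.
For $N = 1,2,3,6$ there are $1,2,2,4$ cusps.
For $N = 3,6$, half of the signs are $1$ and half are $\chi$.
The first cusp forms have weights $12,8,6,4$.
With $\delta = 1+\chi$, this gives the following values.
\begin{equation}\label{modular}
\begin{array}{ccl}
\toprule
N & \int 1 & \int\Sym^jH\\
\midrule
1 & q & -1 \ \ (j = 2,4,6,8),\qquad -1-\tau(q)\ \ (j = 10)\\
2 & q-1 & -2\ \ (j = 2,4)\\
3 & q-1 & -\delta\ \ (j = 1,3),\qquad -2\ \ (j = 2),\qquad -2-\tau_3(q)\ \ (j = 4)\\
6 & q-3 & -2\delta\ \ (j = 1)\\
\bottomrule
\end{array}
\end{equation}
To apply them we use the Cauchy formula, in which $s_{l_1,l_2}$ is a Schur function:
\begin{equation}\label{cauchy}
\Exp(XH) = \sum_{l_1 \ge l_2 \ge 0}s_{l_1,l_2}(X)\,q^{l_2}\Sym^{l_1-l_2}H.
\end{equation}

In both families the four branch points form a torsor under $A[2]$, and summing over the torsors amounts to taking $A[2]$-invariants.
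The representation $P-1$ is the sum of the three non-trivial characters of $A[2]$.
Neither it nor its exterior square has invariants.
The invariants of its symmetric square form the permutation representation $\Theta$ on $A[2]\setminus\{0\}$. Hence
\begin{equation}\label{invariants}
\Exp\bigl(d(P-1)\bigr)^{A[2]} = 1+(w^6+w^7+4w^8)\,\Theta+O(w^9).
\end{equation}
Integrating against $\Theta$ replaces $Y_1(1)$ by $Y_1(2)$, and $Y_1(3)$ by $Y_1(6)$.

\subsection{The cases}

\begin{proposition}\label{values}
The values of $\gamma(0,k)$ for $k = 3,\dots,10$ are
\[0,\quad -1,\quad 0,\quad -1,\quad 0,\quad -2,\quad q-1,\quad q-4.\]
The values of $\gamma(1,k)$ for $3 \le k \le 9$ and of $\gamma(2,k)$ for $3 \le k \le 8$ are given in Tables~\ref{table-one} and~\ref{table-two}.
\end{proposition}

\begin{proof}
By the Riemann--Hurwitz formula, an algebra with $n(K) \le 2$ is constant, or the product of $F$ with a double cover of genus $0$ or $1$, or a geometrically connected cover of genus $0$.
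We compute the contribution of each family to \eqref{expansion}.
In cases (C)--(F) we divide by $q^3-q$ at once, by counting covers up to automorphisms of the base.

\begin{description}
\item[(A) Constant algebras]
These have $n(K) = 0$ and correspond to elements $\sigma \in S_3$, and $\int_K$ is the average $\langle\,\cdot\,\rangle$ over $\sigma$.
Let $\lambda$ and $\lambda'$ be the traces of $\sigma$ and $\sigma^2$ on $V$, and put
\[U = \prod_j\det(1-qw^j\sigma \mid \fL_j).\]
Then $\Pi_K = (1-\lambda w)U$.
The contribution for $n = 0$ is $\langle(1-\lambda w)U\rangle$, and for $n = 1$ it is $(q+1)(1-w)\langle(1+\lambda)U\rangle$.
For $n = 2$, the divisor $I$ is a double point, two rational points or a point of degree $2$. This gives
\begin{multline*}
(q+1)\bigl\langle\bigl((1+\lambda)(1-w)+1-qw\bigr)U\bigr\rangle
+\frac{q(q+1)}2(1-w)^2\Bigl\langle\frac{(1+\lambda)^2U}{1-\lambda w}\Bigr\rangle\\
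+\frac{q(q-1)}2(1-w^2)\Bigl\langle\frac{(1+\lambda')(1-\lambda w)U}{1-\lambda'w^2}\Bigr\rangle.
\end{multline*}

\item[(B) A line and a double cover of genus $0$]
Here $n(K) = 1$.
Let $s = 1$ if the two branch points are rational and $s = -1$ if they are conjugate.
There are $q(q+s)/2$ such branch divisors, and each carries two quadratic twists of weight $1/2$.
We have $R(\varepsilon) = 0$, $R(V) = 1+q$ and $P = 1+s$. So the contribution for $n = 1$ is
\[(1-w)(1-qw)\sum_{s = \pm1}\frac{q(q+s)}2\Exp\bigl((s-q)d\bigr).\]
There are $1+s$ ramified rational points.
Each of the other $q-s$ rational points splits in exactly one of the two twists.
For $n = 2$ we therefore multiply the term $s$ by
\[(q-s)\frac{(1-w)(2-w)}{1-2w}+(1+s)\frac{2-w}{1-w}.\]

\item[(C) A line and a double cover of genus $1$]
Here and in the remaining cases $n(K) = 2$.
Up to automorphisms of the base, such a cover is the same as its Jacobian $A$ together with the $A[2]$-torsor of ramification points.
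We have $R(\varepsilon) = -H$ and $R(V) = 1+q-H$.
The contribution is
\[(1-w)(1-qw)\Exp(-qd)\int_{Y_1(1)}\Exp\bigl((b+v)H\bigr)\Exp\bigl(d(P-1)\bigr)^{A[2]}.\]
By \eqref{modular}--\eqref{invariants}, the integral is
\begin{multline*}
q-w^2+(q^2-1)w^3+(q^2-3)w^4+(3q^2-q-4)w^5+(q^3+5q^2-q-10)w^6\\
+(q^3+10q^2-5q-16)w^7+(4q^3+17q^2-8q-37)w^8+O(w^9).
\end{multline*}

\item[(D) Genus $0$, four simple branch points]
The associated $S_3$-cover is a curve of genus $1$; let $A$ be its Jacobian.
The element $(123)$ acts as translation by a rational point of order $3$ on $A$.
The fixed points of $(12)$ form an $A[2]$-torsor, which maps bijectively to the branch points.
Conversely these data determine the curve with its $S_3$-action.
We have $R(\varepsilon) = -H$ and $R(V) = 0$, so the contribution is
\[\Exp\bigl(d-(1+q)a\bigr)\int_{Y_1(3)}\Exp(bH)\Exp\bigl(d(P-1)\bigr)^{A[2]}.\]
By \eqref{modular}--\eqref{invariants}, the integral is
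\begin{multline*}
q-1-\delta w^2-(\delta+2)w^4-\delta w^5+(q^2-5-3\delta)(w^6+w^7)\\
+\bigl(2q^2+2q-20-(q+9)\delta-\tau_3(q)\bigr)w^8+O(w^9).
\end{multline*}
The cusp form enters here, through the term $w^8\Sym^4H$ of $\Exp(bH)$.

\item[(E) Genus $0$, one total and two simple branch points]
Geometrically the cover is $z \mapsto z^3-3z$.
Its automorphism group has order $2$ and swaps the simple branch points.
So there are two forms over $\FF_q$, each of weight $1/2$, with $P = 1+s$.
We have $R(\varepsilon) = R(V) = 0$ and $T(1) = 1$.
Also $T(\varepsilon) = \chi$, since $z^3-\pi$ has discriminant $-27\pi^2$.
The contribution is
\[\frac12\sum_{s = \pm1}\Exp\bigl(-qa+\chi b+(1+s)d\bigr).\]

\item[(F) Genus $0$, two total branch points]
Geometrically the cover is $z \mapsto z^3$, with automorphism group $\mathbb G_m\rtimes\ZZ/2$.
Its two forms are the cube maps of the split torus $(s = 1)$ and the non-split torus $(s = -1)$, with $2(q-s)$ automorphisms.
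The unramified fibres are torsors under the $3$-torsion of the torus, so $\varepsilon$ is the constant character $s\chi$.
Also $R(V) = 0$ and $T(1) = 1+s$.
The contribution is
\[\sum_{s = \pm1}\frac{1}{2(q-s)}\Exp\bigl((s-q)(a+s\chi b)\bigr).\]
\end{description}

Expanding these series gives the stated values for $n = 0$ and the columns of the two tables.
\end{proof}

\begin{table}[ht]
\centering\small
$\begin{array}{cccc}
\toprule
k & \text{(A)} & \text{(B)} & \gamma(1,k)\\
\midrule
3 & 1 & -1 & 0\\
4 & -q & q & 0\\
5 & 2 & -2 & 0\\
6 & -3q+1 & 2q-1 & -q\\
7 & q^2-2q+5 & 2q-5 & q^2\\
8 & q^2-10q+5 & -q^2+7q-5 & -3q\\
9 & 5q^2-13q+14 & -2q^2+9q-15 & 3q^2-4q-1\\
\bottomrule
\end{array}$
\medskip
\caption{Contributions to $\gamma(1,k)$.}\label{table-one}
\end{table}

\begin{table}[ht]
\centering\small
$\begin{array}{cccc}
\toprule
k & \text{(A)} & \text{(B)} & \text{(C)}\\
\midrule
3 & 2q-1 & -4q+1 & q\\
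4 & -2q^2+q-1 & 2q^2-2q+5 & -2\\
5 & 8q-4 & q^2-12q+7 & 2q-1\\
6 & -9q^2+10q-6 & 7q^2-17q+19 & q^2+2q-6\\
7 & 2q^3-9q^2+30q-18 & 12q^2-46q+34 & -q^3-q^2+7q-6\\
8 & 3q^3-37q^2+56q-31 & -2q^3+32q^2-83q+79 & 2q^2+10q-21\\
\bottomrule
\end{array}$

\medskip
$\begin{array}{ccccc}
\toprule
k & \text{(D)} & \text{(E)} & \text{(F)} & \gamma(2,k)\\
\midrule
3 & q-1 & 1 & 0 & 0\\
4 & q-3-\delta & 1+\delta & 0 & 0\\
5 & -q^2+3q-2-2\delta & -q+1+2\delta & -1 & 0\\
6 & 5q-9-4\delta & -q+3+4\delta & q-1 & -q^2\\
7 & -2q^2+10q-14+(q-6)\delta & -2q+6+(7-q)\delta & q-2-\delta & q^3\\
8 & -3q^2+20q-35-15\delta-\tau_3 & -4q+12+(15-q)\delta & q-3+(q-1)\delta & q^3-6q^2-\chi-\tau_3\\
\bottomrule
\end{array}$
\medskip
\caption{Contributions to $\gamma(2,k)$, with $\delta = 1+\chi$. The last column is the sum of all six.}\label{table-two}
\end{table}

\begin{remark}
This computation does not use \eqref{FE}, so the two can be checked against each other.
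The functional equation predicts
\begin{gather*}
\gamma(0,3) = \gamma(1,3) = \gamma(1,4) = \gamma(2,3) = \gamma(2,4) = \gamma(2,5) = 0,\\
\gamma(1,5) = q\,\gamma(0,5),\qquad \gamma(2,6) = q^2\gamma(0,6),\qquad \gamma(2,7) = q\,\gamma(1,7).
\end{gather*}
The values above satisfy all nine identities.
\end{remark}

\begin{proposition}\label{shape}
The functions $\gamma(0,k)$ and $\gamma(1,k)$, for all $k$, and $\gamma(2,9)$ are elementary.
The function $\gamma(2,10)+\tau(q)$ is an elementary function plus a combination, with coefficients in $\QQ[q]$, of Frobenius traces of cusp forms of weight at most $7$.
\end{proposition}

\begin{proof}
The series in cases (A), (B), (E) and (F) have elementary coefficients, so only (C) and (D) need attention.
Up to $w^{10}$, the left side of \eqref{invariants} is still a combination of $1$ and $\Theta$.
Indeed, the new terms come from the Schur functors $(2)$, $(3)$ and $(2,1)$ of $P-1$, whose invariants are $\Theta$, $1$ and $\Theta-1$.

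The series $b+v$ begins with $w$, the series $b$ begins with $w^2$, and $\Theta$ first occurs with $w^6$.
So for $k \le 10$, the coefficient of $w^k$ involves $\int_{Y_1(N)}\Sym^jH$ only for
\[j \le k\ \ (N = 1),\qquad j \le k-6\ \ (N = 2),\qquad j \le k/2\ \ (N = 3),\qquad j \le (k-6)/2\ \ (N = 6).\]
For $k = 9$, the only possible cusp form comes from $N = 3$ and $j = 4$.
It does not occur, because $b$ has no term $w^3$ and $\Exp(d-(1+q)a)$ has no term $w$.
For $k = 10$, the integral with $N = 1$ and $j = 10$ occurs with coefficient $1$ and contributes $-\tau(q)$.
Every other cusp form has $N>1$ and $j \le 5$, hence weight at most $7$.
\end{proof}

\end{document}
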